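\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\newcommand{\zd}{\,\mathrm{d}}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title{Linear Runge--Kutta methods of arbitrary order\\
with unconditional area dissipation\\ for the mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dziuk's scheme for the mean curvature flow solves one linear system per step and decreases the area for every step size, but it is only first-order accurate in time. To our knowledge, no linear scheme of order above two is known to keep this area law. We construct such schemes of every order $p$ for closed curves and surfaces in any codimension. Following the refined implicit-explicit Runge--Kutta methods of Liao, Tang, Wang and Zhou, we let the stiff term involve two consecutive stages only, and couple the stages through a positive definite differentiation matrix. Each stage is then one symmetric positive definite system of Dziuk's type. We also prove that the order survives the stiffness and the degeneracy of the flow. The time-discrete solution converges with order $p$ in every Sobolev norm. With finite elements of degree $k\ge6$, the fully discrete $L^2$ error is $O(\tau^p+h^{k-1})$ with no relation between $\tau$ and $h$. Degrees $2\le k\le5$ are covered when the mesh is fine enough relative to the time step.
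\end{abstract}

\section{Introduction}

This paper constructs linear time-stepping methods of every order that unconditionally decrease the area along the mean curvature flow, and proves their convergence. The starting point is the work of Liao, Tang, Wang and Zhou \cite{LTWZ} on the Cahn--Hilliard model. In the differential form of their refined implicit-explicit Runge--Kutta (IERK) methods, the chemical potential involves only two consecutive stages. All other coupling sits in a constant differentiation matrix, and the positive definiteness of this matrix gives the energy law. They built methods up to third order and bounded the stage solutions by a time-space error splitting. We show that the same structure works for a geometric flow, where the stiff operator changes at every stage and the equation is only weakly parabolic.

Let $\Sigma$ be a closed smooth manifold of dimension $d\in\{1,2\}$, with a fixed smooth Riemannian measure $\mathrm{d}x$. For a continuous, piecewise smooth map $X:\Sigma\to\mathbb{R}^m$, $m>d$, let $g[X]$ be the induced metric and $J[X]\zd x$ the induced measure. We call $X$ \emph{nondegenerate} if $\inf J[X]>0$. The area (the length if $d=1$) and the Dirichlet form are
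\[
\cA[X]:=\int_\Sigma J[X]\zd x,\qquad
B_X(Y,\phi):=\int_\Sigma g[X]^{ab}\,\partial_aY\cdot\partial_b\phi\;J[X]\zd x .
\]
With $\Delta_X$ the Laplace--Beltrami operator of $g[X]$, the mean curvature flow and its area law read
\begin{equation}\label{mcf}
\partial_t\Phi=\Delta_\Phi\Phi,\qquad
\frac{\mathrm{d}}{\mathrm{d}t}\cA[\Phi]=-\int_\Sigma|\partial_t\Phi|^2J[\Phi]\zd x .
\end{equation}

Let $S_h$ be the parametric finite element space of degree $k\ge1$ described in Section~\ref{sec:mot}, and let $\tau_n=t_n-t_{n-1}$. Take an invertible lower triangular matrix $A=(a_{ij})_{s\times s}$, and let $E_s$ be the lower triangular matrix of ones. The \emph{differentiation matrix} is $D=(d_{ij}):=A^{-1}E_s$. Starting from $X^{n,1}:=X_h^{n-1}$, we find $X^{n,i+1}\in S_h$ for $i=1,\dots,s$ from
\begin{equation}\label{scheme}
\frac1{\tau_n}\int_\Sigma\omega^{n,i}\sum_{j=1}^i d_{ij}\big(X^{n,j+1}-X^{n,j}\big)\cdot\phi\zd x
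+B_{X^{n,i}}\big(X^{n,i+1},\phi\big)=0\qquad\text{for all }\phi\in S_h,
\end{equation}
and set $X_h^n:=X^{n,s+1}$. The weight is the area element of the current stage, kept within a fixed factor $\rho>1$ of its value at the start of the step:
\begin{equation}\label{weight}
\omega^{n,i}:=\min\Big\{\rho J[X^{n,1}],\ \max\big\{\rho^{-1}J[X^{n,1}],\,J[X^{n,i}]\big\}\Big\}.
\end{equation}
It is known before the stage is solved, so \eqref{scheme} is linear in $X^{n,i+1}$. For $s=1$ and $A=(1)$ this is Dziuk's scheme \cite{Dziuk}.

We impose two conditions on the coefficients. The first gives stability.
\begin{itemize}
\item[(P)] There is $\sigma>0$ such that $\sum_{i,j}\chi_id_{ij}\xi_i\xi_j\ge\sigma|\xi|^2$ for all $\xi\in\mathbb{R}^s$, whenever $\chi_1=1$ and $\chi_2,\dots,\chi_s\in[\rho^{-1},\rho]$.
\end{itemize}
By continuity, (P) holds for some $\rho>1$ exactly when $D+D^T$ is positive definite. For the second condition, define the abscissas $c_1:=0$ and $c_{i+1}:=\sum_ja_{ij}$. Let $\Pi_q$ be the polynomials in two variables of total degree at most $q$. Row $i$ of $A$ is \emph{exact on} $\Pi_q$ if
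\begin{equation}\label{exact}
\sum_{j=1}^ia_{ij}\,\pi(c_j,c_{j+1})=\int_0^{c_{i+1}}\pi(t,t)\zd t\qquad\text{for all }\pi\in\Pi_q .
\end{equation}
\begin{itemize}
\item[(O$_p$)] All $c_i$ lie in $[0,1]$ and $c_{s+1}=1$. There are integers $0=s_0\le s_1\le\dots\le s_p=s$ such that, for $1\le q\le p$, every row $i\ge s_q$ is exact on $\Pi_{q-1}$ and has $a_{ij}=0$ for $j\le s_{q-1}$.
\end{itemize}

We prove that (P) gives the area law at all stages, for all step sizes and all degrees $k$ (Theorem~\ref{thm:area}). We show that (P) and (O$_p$) can be met together for every $p$ and $\rho$ (Theorem~\ref{thm:exist}). Finally, the two conditions give convergence of order $p$ in time, with constants independent of the mesh (Theorems~\ref{thm:time} and~\ref{thm:full}).

Earlier work provides parts of this combination. The schemes of Dziuk \cite{Dziuk} and of Barrett, Garcke and N\"urnberg \cite{BGN} are linear and area-decreasing, but of first order. Linear second-order schemes for curves appear in \cite{JSZ,DN}. Kov\'acs, Li and Lubich \cite{KLL} proved convergence of linearly implicit BDF methods up to order five for a reformulated system, under a step-size restriction and without an area law.

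High-order area-decreasing methods for curvature flows were obtained by Duan, Li and Zhang \cite{DLZ}, and recently by Zhang, Andrews and Farrell \cite{ZAF}, Ma and Rao \cite{MR}, and Bao, Li and Wang \cite{BLW}; see also \cite{GJSZ,PJJ}. As far as we know, these methods require a nonlinear solve in each step. The closest result is that of Duan \cite{Duan}, who gave a linear energy-stable Crank--Nicolson scheme and reported that it may fall from second to first order in some cases. We know of no earlier linear scheme with an unconditional area law and order three or higher.

Our tools have several sources besides \cite{LTWZ}. Positivity conditions for energy-stable multi-stage methods were developed in \cite{SLL,ZEG,FTY,LW}. Runge--Kutta methods for a vector field with one explicit and one implicit argument are studied in \cite{BFR,LLTY}. Gaining one order per block of stages is the principle of deferred correction \cite{DGR}. Linearizing about smooth approximate solutions goes back to Strang \cite{Strang}, and the time-space splitting is due to Li and Sun \cite{LS}. The parabolicity of the normal component of the error underlies the analysis of Dziuk's method by Li \cite{Li}, who also assumes $k\ge6$, and by Bai and Li \cite{BL}, who reach $k\ge3$.

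Section~\ref{sec:mot} proves the area law, Section~\ref{sec:con} constructs the coefficients, and Section~\ref{sec:conv} proves convergence.

\section{Theoretical motivation and the area law}\label{sec:mot}

Fix a smooth triangulation of $\Sigma$, and refine its reference simplices conformingly and quasi-uniformly with mesh size $h\le1$. Let $S_h$ consist of the continuous maps $\Sigma\to\mathbb{R}^m$ that are polynomials of degree at most $k$ on each element in the reference coordinates. The image of a nondegenerate $X\in S_h$ is the usual isoparametric surface, and \eqref{scheme} does not depend on the choice of $\mathrm{d}x$. All integrals are evaluated exactly.

Let $I_h$ be the Lagrange interpolation and $\nm{\cdot}_r$ the $H^r(\Sigma)$ norm. We use the standard interpolation and inverse estimates \cite[Chapter 4]{BS}: for smooth $Y$ and $\phi\in S_h$,
\begin{equation}\label{fe1}
\nm{Y-I_hY}_{W^{1,\infty}}\le Ch^k\nm{Y}_{C^{k+1}},\qquad
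\nm{\phi}_1\le Ch^{-1}\nm{\phi}_0,\qquad
\nm{\phi}_{W^{1,\infty}}\le Ch^{-d/2}\nm{\phi}_1 .
\end{equation}
For a smooth matrix field $Q$ we also have the superapproximation estimate
\begin{equation}\label{fe2}
\nm{Q\phi-I_h(Q\phi)}_1\le C\nm{Q}_{C^{k+1}}\nm{\phi}_0 .
\end{equation}
Indeed, the derivatives of $\phi$ of order $k+1$ vanish on each element $K$. The local error is therefore at most $Ch^k\nm{Q}_{C^{k+1}}\nm{\phi}_{H^k(K)}$, and an inverse estimate gives \eqref{fe2}.

Throughout, $C$ and $c$ are positive constants independent of $h$, $n$ and the step sizes. Within one step we drop $n$ and write $X_i$ for $X^{n,i}$. We put $\delta X_i:=X_{i+1}-X_i$ and $(D\delta X)_i:=\sum_{j\le i}d_{ij}\delta X_j$, and likewise for other stage sequences.

The reason for the form \eqref{scheme} is as follows. The energy identity of a general IERK method contains products of different stage increments, weighted by the stiff operator. Their sum can be given a sign because that operator is the same at all stages. For the mean curvature flow the forms $B_{X_i}$ differ from stage to stage, with no a priori comparison between them. The refined structure of \cite{LTWZ} has no such products, so only the following classical inequality \cite{Bansch,BGN} is needed.

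\begin{lemma}\label{lem:area}
If $X$ is nondegenerate, then $\cA[Y]-\cA[X]\le B_X(Y,Y-X)$ for every $Y\in S_h$.
\end{lemma}
\begin{proof}
Let $\mu_1,\dots,\mu_d$ be the singular values of $\mathrm{d}Y$ with respect to $g[X]$ at a point. Then $J[Y]=\mu_1\cdots\mu_dJ[X]$, and $\mu_1\cdots\mu_d-1\le\frac12(\sum_a\mu_a^2-d)$ for $d=1,2$. Integration gives
\[
\cA[Y]-\cA[X]\le\tfrac12B_X(Y,Y)-\tfrac12B_X(X,X)=B_X(Y,Y-X)-\tfrac12B_X(Y-X,Y-X).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:area}
Assume (P). Let $h$, $k$ and $\tau_n>0$ be arbitrary, and let $1\le j\le s$. If $X^{n,1},\dots,X^{n,j}$ are nondegenerate, then the $j$-th equation of \eqref{scheme} is a symmetric positive definite linear system, and
\[
\cA[X^{n,j+1}]-\cA[X^{n,1}]\le-\frac{\sigma}{\tau_n}\sum_{i=1}^j\int_\Sigma|X^{n,i+1}-X^{n,i}|^2J[X^{n,1}]\zd x .
\]
In particular, the case $j=s$ gives $\cA[X_h^n]\le\cA[X_h^{n-1}]$.
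\end{theorem}
\begin{proof}
Condition (P) implies $d_{jj}>0$. Since $\omega_j>0$, the first claim follows. Test the $i$-th equation with $\delta X_i$, apply Lemma~\ref{lem:area} and sum over $i\le j$:
\[
\cA[X_{j+1}]-\cA[X_1]\le-\frac1{\tau_n}\int_\Sigma\sum_{i=1}^j\omega_i\,(D\delta X)_i\cdot\delta X_i\zd x .
\]
Now apply (P) at each point to each Cartesian component of $(\delta X_1,\dots,\delta X_j,0,\dots,0)$, with $\chi_i=\omega_i/J[X_1]$ for $i\le j$ and $\chi_i=1$ otherwise.
\end{proof}

Nondegeneracy is needed to write down the next equation, exactly as in Dziuk's scheme. Theorem~\ref{thm:full} verifies it for smooth flows. Where \cite{LTWZ} uses the average of two consecutive stages in the stiff term, we use $X_{i+1}$. The extra dissipation enters Lemma~\ref{lem:stab} and costs no accuracy.

\section{Construction of the methods}\label{sec:con}

\subsection{A second-order method}

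Take $s=3$ and
\begin{equation}\label{second}
A=\begin{pmatrix}\frac13&0&0\\[2pt]-\frac12&\frac56&0\\[2pt]-\frac12&\frac54&\frac14\end{pmatrix},\qquad
D=\begin{pmatrix}3&0&0\\[2pt]3&\frac65&0\\[2pt]-5&-2&4\end{pmatrix},\qquad
(c_1,\dots,c_4)=\big(0,\tfrac13,\tfrac13,1\big).
\end{equation}
Every row is exact on $\Pi_0$ by the definition of $c_i$. Moreover $\sum_ja_{3j}c_j=\sum_ja_{3j}c_{j+1}=\frac12$. Thus (O$_2$) holds with $s_1=0$ and $s_2=3$.

Put $w(x):=\frac{24}5x-3x^2$. Twice the symmetric part of $\operatorname{diag}(1,x,y)D$ has the leading principal minors $6$, $3w(x)$ and $24y\,(w(x)-y)$. Since $w\ge\frac{36}{25}$ on $[\frac56,\frac65]$, they are positive for $x,y\in[\frac56,\frac65]$. By compactness, (P) holds with $\rho=\frac65$.

\subsection{Methods of arbitrary order}

A diagonal matrix $D=\operatorname{diag}(1/\theta_i)$ with $\theta_i>0$ describes successive Dziuk steps. It satisfies (P), but not (O$_2$), because \eqref{exact} with $\pi(x,y)=y-x$ would require $\sum_i\theta_i^2=0$. Nevertheless, an arbitrarily small relative perturbation of a suitable diagonal matrix reaches any order.

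\begin{theorem}\label{thm:exist}
For every $p\ge1$ and $\rho>1$ there is a matrix $A$ satisfying (P) and (O$_p$).
\end{theorem}
\begin{proof}
We construct abscissas $0=c_1<c_2<\cdots$, with spacings $\theta_i:=c_{i+1}-c_i$, and the rows $\underline{\mathbf a}_i$ of the lower triangular matrix $\underline A:=E_s^{-1}A=D^{-1}$. The rows of $A$ are $\mathbf a_i=\underline{\mathbf a}_1+\dots+\underline{\mathbf a}_i$. The normalization $c_{s+1}=1$ is made at the end.

In this proof, ``exact'' means exact on $\Pi:=\Pi_{p-1}$. A row vector $\mathbf r$ acts on $\Pi$ by $\mathbf r(\pi):=\sum_jr_j\pi(c_j,c_{j+1})$, and $\mathbf e_i$ is the $i$-th unit row. Define the local defect
\[
\lambda_i(\pi):=\int_{c_i}^{c_{i+1}}\pi(t,t)\zd t-\theta_i\,\pi(c_i,c_{i+1}).
\]
It vanishes on constants. Its norm in the dual space $\Pi^*$ is $O(\theta_i^2)$ as long as the abscissas stay in a bounded interval.

\emph{Step 1: the blocks.} We append $p$ blocks of stages. Block $q$ has two parts.

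(a) Append $p^2$ stages whose spacings are $\eta,2\eta,\dots,p\eta$, each used $p$ times, where $0<\eta\le1$. With $\cR_0:=0$, their rows are
\[
\underline{\mathbf a}_i:=\theta_i\mathbf e_i+\cR_{q-1}\lambda_i .
\]
The $p^2$ new points $(c_i,c_{i+1})$ lie on $p$ parallel lines, with $p$ distinct points on each. A polynomial in $\Pi$ that vanishes at these points vanishes on all $p$ lines, and so is zero. Hence there is a linear map $\cR_q$ from $\Pi^*$ to the rows supported on these $p^2$ indices such that $(\cR_q\lambda)(\pi)=\lambda(\pi)$ for all $\pi\in\Pi$.

(b) Let $\mathbf a^\circ$ be the last row of $A$ built so far, and $c^\circ$ the last abscissa. Let $\mathbf r$ be the image under $\cR_q$ of the functional $\pi\mapsto\int_0^{c^\circ}\pi(t,t)\zd t$. Append $M$ stages with spacing $L/M$ and rows
\[
\underline{\mathbf a}_i:=\theta_i\mathbf e_i+\cR_q\lambda_i+\frac{\mathbf r-\mathbf a^\circ}{M}.
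\]
Let $s_q$ be the last index of the block. The parameters $\eta,L,M$ depend on $q$ and are chosen in Step 3. Every row $\underline{\mathbf a}_i$ has diagonal entry $\theta_i$ and sum $\theta_i$, so $\sum_ja_{ij}=c_{i+1}$ as required.

\emph{Step 2: exactness.} After $\nu$ stages of part (b), the current row of $A$ is
\[
\Big(1-\frac\nu M\Big)\mathbf a^\circ+\frac\nu M\,\mathbf r+\sum_j\big(\theta_j\mathbf e_j+\cR_q\lambda_j\big),
\]
where the sum runs over these $\nu$ stages. The $j$-th summand acts on $\pi$ as $\int_{c_j}^{c_{j+1}}\pi(t,t)\zd t$. Taking $\nu=M$ shows that row $s_q$ is exact and supported in block $q$.

For $q\ge2$, the rows of part (a) arise from the exact row $s_{q-1}$ by adding such exact increments. They are therefore exact, and in particular $\mathbf a^\circ$ is. By the displayed formula, so are all rows of part (b). All these rows are supported in blocks $q-1$ and $q$. Consequently, for $1\le q\le p$, every row $i\ge s_q$ is exact and vanishes in the columns $j\le s_{q-1}$.

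\emph{Step 3: positivity.} Put $K_{ij}:=\underline a_{ij}/\sqrt{\theta_i\theta_j}$ for $j<i$ and $K_{ij}:=0$ otherwise. Suppose that the blocks before $q$ are fixed. The rows of part (a) contribute at most $C\eta^3$ to $\sum K_{ij}^2$, where $C$ depends only on $p$ and the earlier blocks. We first choose $\eta$ small.

In part (b), the off-diagonal entries lie in columns that are now fixed. They are bounded by $C_LM^{-2}+C_0M^{-1}$, where $C_L$ is independent of $M$, and $C_0$ is independent of both $L$ and $M$. With new constants of the same kind, these rows contribute at most
\[
M\cdot\frac ML\big(C_LM^{-4}+C_0M^{-2}\big)=\frac{C_L}{LM^2}+\frac{C_0}{L}.
\]
We choose $L$ large and then $M$ large. In this way each block contributes less than $\rho^{-4}/p$, so the spectral norm satisfies $\nm K<\rho^{-2}$.

Finally, divide $A$ and all abscissas by $c_{s+1}$. This changes neither $K$ nor exactness, and gives (O$_p$). For $\xi=\underline Av$ and $\chi_i\in[\rho^{-1},\rho]$,
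\[
\sum_{i,j}\chi_id_{ij}\xi_i\xi_j=\sum_i\chi_iv_i(\underline Av)_i\ge\big(\rho^{-1}-\rho\nm K\big)\sum_i\theta_iv_i^2 .
\]
The right side is a positive definite form in $\xi$, which proves (P).
\end{proof}

\section{Stage regularity and $L^2$ norm convergence}\label{sec:conv}

In this section $A$ satisfies (P) and (O$_p$) with $p\ge2$, and $\tau_n=\tau=T/N\le1$. We assume that $\Phi\in C^\infty(\Sigma\times[0,T];\mathbb{R}^m)$ solves \eqref{mcf} and that each $\Phi(t)$ is an immersion. Constants may depend on $\Phi$, $T$, $A$, $\rho$, $k$, the mesh regularity and the Sobolev index. The proof follows the time-space splitting of \cite{LS,LTWZ}.
\begin{itemize}
\item[(Step 1)] Subsection 4.1 constructs smooth approximate stages and proves a linear stability estimate.
\item[(Step 2)] Subsection 4.2 applies this estimate in high Sobolev norms to the time-discrete system.
\item[(Step 3)] Subsection 4.3 applies it in $L^2$ to compare the finite element stages with the time-discrete ones.
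\end{itemize}

\subsection{Technical lemmas and time-discrete system}

Write $F(X,Y):=\Delta_XY$. The time-discrete system is
\begin{equation}\label{timed}
\tau^{-1}(D\delta U)_i=F(U_i,U_{i+1}),\qquad 1\le i\le s,
\end{equation}
with $U^{1,1}=\Phi(0)$ and $U^{n+1,1}=U^{n,s+1}=:U^n$. Put $t_{n,i}:=t_{n-1}+c_i\tau$ and $\Phi_i:=\Phi(t_{n,i})$. The symbol $\cO(\tau^q)$ denotes a smooth function whose $C^\nu$ norm is at most $C_\nu\tau^q$ for every $\nu$, uniformly in $n$.

\begin{lemma}\label{lem:cons}
For small $\tau$ and each $n$ there are smooth immersions $Y_i=\Phi_1+\cO(\tau)$, $1\le i\le s+1$, such that $Y_1=\Phi(t_{n-1})$, $Y_{s+1}=\Phi(t_n)$ and
\[
\tau^{-1}(D\delta Y)_i=F(Y_i,Y_{i+1})+\zeta_i,\qquad \zeta_i=\cO(\tau^p).
\]
\end{lemma}
\begin{proof}
Set $Y_i^{(0)}:=\Phi_1$. For $1\le q\le p$ define
\begin{equation}\label{picard}
Y_1^{(q)}:=\Phi_1,\qquad
Y_{i+1}^{(q)}:=\Phi_1+\tau\sum_{j\le i}a_{ij}F\big(Y_j^{(q-1)},Y_{j+1}^{(q-1)}\big).
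\end{equation}
Near an immersion, $F$ is a smooth function of the first and second derivatives of its arguments. For arguments of the form $\Phi_1+\cO(\tau)$, a change by $\cO(\tau^q)$ therefore changes $F$ by $\cO(\tau^q)$. By induction, $Y^{(q)}_i=\Phi_1+\cO(\tau)$ and $Y_i^{(q)}-Y_i^{(q-1)}=\cO(\tau^q)$.

We claim that
\begin{equation}\label{level}
Y_j^{(q)}=\Phi_j+\cO(\tau^{q+1})\qquad\text{for }s_q<j\le s+1,\quad 0\le q\le p .
\end{equation}
This is clear for $q=0$, and also for $j=1$. Assume it for $q-1$. The function $\varphi(t,t'):=F(\Phi(t_{n-1}+t),\Phi(t_{n-1}+t'))$ is smooth, and $\varphi(t,t)=\partial_t\Phi(t_{n-1}+t)$. A row $i\ge s_q$ involves only indices $j>s_{q-1}$, so
\begin{align*}
Y_{i+1}^{(q)}&=\Phi_1+\tau\sum_ja_{ij}\varphi(\tau c_j,\tau c_{j+1})+\cO(\tau^{q+1})\\
&=\Phi_1+\tau\int_0^{c_{i+1}}\varphi(\tau t,\tau t)\zd t+\cO(\tau^{q+1})=\Phi_{i+1}+\cO(\tau^{q+1}).
\end{align*}
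The second equality applies \eqref{exact} to the Taylor polynomial of $\varphi$ of degree $q-1$. This proves \eqref{level}.

Since $D=A^{-1}E_s$, \eqref{picard} gives
\[
\tau^{-1}(D\delta Y^{(p)})_i=F\big(Y_i^{(p-1)},Y_{i+1}^{(p-1)}\big)=F\big(Y_i^{(p)},Y_{i+1}^{(p)}\big)+\cO(\tau^p).
\]
Take $Y_i:=Y_i^{(p)}$ for $i\le s$ and $Y_{s+1}:=\Phi(t_n)$. By \eqref{level}, this last replacement changes the defect by $\cO(\tau^p)$.
\end{proof}

Let $P(t)$ be the pointwise orthogonal projection onto the normal space of $\Phi(t)$. Let $(\cdot,\cdot)_t$ be the $L^2$ product with weight $J[\Phi(t)]$. For integers $r\ge-1$ put
\[
\nm v_{r,t}^2:=\big((1-\Delta_{\Phi(t)})^rv,v\big)_t .
\]
These norms are equivalent to the $H^r$ norm, uniformly in $t$. The metric is smooth in $t$, so
\begin{equation}\label{normlip}
\nm v_{r,t'}^2\le(1+C|t-t'|)\nm v_{r,t}^2\qquad\text{for }r\ge0 .
\end{equation}
Within step $n$, the symbols $P$, $\Delta$, $(\cdot,\cdot)$ and $\nm\cdot_r$ refer to the time $t_{n-1}$, and $\Lambda:=1-\Delta$.

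Let $\Delta'[e]$ be the derivative of $X\mapsto\Delta_X$ at $\Phi_1$ in the direction $e$. Then $\cL e:=\Delta e+\Delta'[e]\Phi_1$ is the linearization of $X\mapsto\Delta_XX$. The derivative of $F$ at $(\Phi_1,\Phi_1)$ in the direction $(e,e')$ is
\begin{equation}\label{dF}
\Delta e'+\Delta'[e]\Phi_1=\Delta(e'-e)+\cL e .
\end{equation}
The next lemma records the well-known fact that $\cL$ differentiates only the normal component.

\begin{lemma}\label{lem:lin}
We have $\cL e=\Delta(Pe)+\cL_1(Pe)+\cL_0e$, where $\cL_\nu$ is a differential operator of order at most $\nu$. The coefficients are smooth, and all their derivatives are bounded uniformly in $n$.
\end{lemma}
\begin{proof}
In local coordinates, $\Delta_XX$ is the normal projection of $g[X]^{ab}\partial_a\partial_bX$. The projection and the metric depend only on first derivatives of $X$. Hence $\cL-P\Delta$ has order one, as does the commutator $P\Delta-\Delta P$. This gives $\cL(Pe)=\Delta(Pe)+\cL_1(Pe)$.

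Next write $(I-P)e=\mathrm{d}\Phi_1(\xi)$ with a vector field $\xi$ on $\Sigma$, and let $\psi_\epsilon$ be the flow of $\xi$. The mean curvature vector of $\Phi_1\circ\psi_\epsilon$ is $(\Delta\Phi_1)\circ\psi_\epsilon$. Differentiating at $\epsilon=0$ gives $\cL((I-P)e)=\mathrm{d}(\Delta\Phi_1)(\xi)$, which contains no derivative of $e$.
\end{proof}

The flow thus gives no control of the gradient of the tangential error. The scheme supplies some, through the term $\Delta(e'-e)$ in \eqref{dF}. We measure errors by
\[
\cN(e;t):=\nm{P(t)e}_{r+1,t}^2+\nm e_{r,t}^2+\tau\nm e_{r+1,t}^2,\qquad
\tn v^2:=\tau^{-1}\nm v_r^2+\nm v_{r+1}^2 .
\]
Put $\ell:=\max\{h,\sqrt\tau\}$, with the convention $h=0$ for the time-discrete system.

\begin{lemma}\label{lem:stab}
Let $1\le j\le s$. For functions $e_1,\dots,e_{j+1}$, $G_i\in H^r$ and $R_i\in H^{r-1}$ define
\[
\cE_i:=\tau^{-1}(D\delta e)_i-\Delta\,\delta e_i-\cL e_i-G_i-R_i\quad(1\le i\le j),\qquad
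\cD:=\sum_{i=1}^j\tn{\delta e_i}^2 .
\]
Assume one of the following:
\begin{itemize}
\item[(a)] $h=0$, $r\ge0$, the $e_i$ are smooth, and $\cE_i=0$;
\item[(b)] $h>0$, $r=0$, $e_i\in S_h$, and $(\cE_i,\phi)=0$ for all $\phi\in S_h$.
\end{itemize}
Then, for $\tau$ below a threshold independent of $h$,
\begin{equation}\label{stab}
\cN(e_{j+1};t_{n,j+1})+c\,\cD\le(1+C\tau)\cN(e_1;t_{n-1})+C\tau\sum_{i=1}^j\big(\nm{G_i}_r^2+\ell^{-2}\nm{R_i}_{r-1}^2\big).
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove \eqref{stab} with its last term replaced by $CS^2$, where
\[
S^2:=\sum_i\big(\tau\nm{G_i}_r^2+\nm{R_i}_{r-1}^2\big).
\]
This is the claim when $\ell=\sqrt\tau$. When $\ell=h$, the inverse estimate shows that $R_i$ acts on $S_h$ as a function of $L^2$ norm at most $Ch^{-1}\nm{R_i}_{-1}$, so $R_i$ can be moved into $G_i$.

\emph{Splitting the increments.} Put $Z^2:=\cN(e_1;t_{n-1})+\cD$, $P_i:=P(t_{n,i})$ and $f_i:=P_ie_i$. Since $e_i=e_1+\sum_{l<i}\delta e_l$ and $P_i-P=\cO(\tau)$,
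\begin{equation}\label{Zb}
\nm{e_i}_r+\sqrt\tau\nm{e_i}_{r+1}+\nm{Pe_i}_{r+1}+\nm{f_i}_{r+1}\le CZ,\qquad \nm{\delta e_i}_{r+1}\le Z .
\end{equation}
Define
\[
\alpha_i:=f_{i+1}-f_i,\qquad \beta_i:=(I-P)\delta e_i,\qquad \gamma_i:=(P_{i+1}-P)e_{i+1}-(P_i-P)e_i .
\]
Then
\begin{equation}\label{gam}
\alpha_i=P\delta e_i+\gamma_i,\qquad \delta e_i=\alpha_i+\beta_i-\gamma_i,\qquad \tn{\gamma_i}\le C\sqrt\tau Z .
\end{equation}

\emph{Splitting the equation.} Write $w\equiv w'$ if $w-w'=w_0+w_1$ with $\nm{w_0}_r\le CZ$ and $\nm{w_1}_{r-1}\le C\sqrt\tau Z$. This relation is preserved under multiplication by $P$, and it implies
\[
|(w-w',\Lambda^rv)|\le C\sqrt\tau Z\,\tn v\qquad\text{for all }v\in H^{r+1}.
\]
By Lemma~\ref{lem:lin} and \eqref{Zb}, $\cL e_i\equiv\Delta(Pe_i)$. The commutator of $P$ and $\Delta$ has order one, so $P\Delta(Pe_i)\equiv\Delta(Pe_i)$ and $P\Delta\,\delta e_i\equiv\Delta(P\delta e_i)$. By \eqref{Zb} and \eqref{gam}, each of $\tau^{-1}\gamma_i$, $\Delta((P_{i+1}-P)e_{i+1})$, $f_{i+1}$ and $\beta_i$ is $\equiv0$. Therefore
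\begin{align*}
P(\cE_i+G_i+R_i)&\equiv\tau^{-1}(D\alpha)_i+\Lambda f_{i+1},\\
(I-P)(\cE_i+G_i+R_i)&\equiv\tau^{-1}(D\beta)_i+\Lambda\beta_i .
\end{align*}

\emph{Energy estimate.} Test the first relation with $\Lambda^r\alpha_i$ and the second with $\Lambda^r\beta_i$, and sum over $i\le j$. Use (P) with all $\chi_i=1$, together with
\[
2(\Lambda f_{i+1},\Lambda^r\alpha_i)=\nm{f_{i+1}}_{r+1}^2-\nm{f_i}_{r+1}^2+\nm{\alpha_i}_{r+1}^2 .
\]
With $\psi_i:=P\Lambda^r\alpha_i+(I-P)\Lambda^r\beta_i$ and $\Theta^2:=\sum_i(\tn{\alpha_i}^2+\tn{\beta_i}^2)$, we obtain
\[
\nm{f_{j+1}}_{r+1}^2-\nm{f_1}_{r+1}^2+\min\{2\sigma,1\}\Theta^2\le C(\sqrt\tau Z+S)\Theta+2\sum_i(\cE_i,\psi_i).
\]
By \eqref{gam}, $\cD\le3\Theta^2+C\tau Z^2$. Young's inequality then gives a constant $c_0>0$ such that
\begin{equation}\label{en1}
\nm{f_{j+1}}_{r+1}^2-\nm{f_1}_{r+1}^2+4c_0\cD\le C(\tau Z^2+S^2)+2\sum_i(\cE_i,\psi_i).
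\end{equation}

In case (a) the last sum vanishes. In case (b) we have $\psi_i=\delta e_i+P\gamma_i$, and hence
\[
(\cE_i,\psi_i)=\big(\cE_i,\,P\gamma_i-I_h(P\gamma_i)\big).
\]
The function $P\gamma_i$ is a combination of $e_i,e_{i+1}\in S_h$ with matrix coefficients $\cO(\tau)$. So \eqref{fe2} and \eqref{Zb} give $\nm{P\gamma_i-I_h(P\gamma_i)}_1\le C\tau Z$. Lemma~\ref{lem:lin} and \eqref{Zb} give
\[
\nm{\cE_i}_{-1}\le C\tau^{-1/2}\big(\cD^{1/2}+\sqrt\tau Z+S\big).
\]
Thus, in both cases, $2\sum_i(\cE_i,\psi_i)\le c_0\cD+C(\tau Z^2+S^2)$.

It remains to bound the other two terms of $\cN$, whose sum is $\tau\tn{\cdot}^2$. Since $\sqrt\tau\tn{e_1}\le Z$,
\begin{equation}\label{en2}
\tau\tn{e_{j+1}}^2\le\tau\big(\tn{e_1}+\sqrt{s\cD}\big)^2\le\tau\tn{e_1}^2+c_0\cD+C\tau Z^2 .
\end{equation}
Add \eqref{en1} and \eqref{en2}, and note that $f_1=Pe_1$. For small $\tau$, the part $C\tau\cD$ of $C\tau Z^2$ is at most $c_0\cD$. Passing to the norms at time $t_{n,j+1}$ by \eqref{normlip} completes the proof.
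\end{proof}

\subsection{Stage regularity of time-discrete solutions}

\begin{theorem}\label{thm:time}
For every integer $r\ge3$ there are $\tau_r>0$ and $C_r$ with the following property. If $\tau\le\tau_r$, the system \eqref{timed} has a unique solution up to time $T$, all stages are smooth immersions, and
\[
\nm{U^n-\Phi(t_n)}_r\le C_r\tau^p,\qquad \nm{U^{n,i}-\Phi(t_{n-1})}_{r+1}\le C_r\tau
\]
for $1\le n\le N$ and $1\le i\le s+1$.
\end{theorem}
\begin{proof}
Let $e^{n,i}:=U^{n,i}-Y^{n,i}$, with $Y^{n,i}$ from Lemma~\ref{lem:cons}. Then $e^{1,1}=0$ and $e^{n+1,1}=e^{n,s+1}$. We show by induction over the stages, in the order of computation, that $U^{n,i}$ is smooth and
\begin{equation}\label{ind1}
\nm{e^{n,i}}_{r+1}\le\tau .
\end{equation}
Here any fixed $H^{r+1}$ norm may be used. Assume this up to stage $(n,j)$, where $j\le s$. For small $\tau$ all these stages are immersions. The equation for $U^{n,j+1}$ has the operator $d_{jj}/\tau-\Delta_{U^{n,j}}$ and a smooth right side, so it has a unique smooth solution.

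Consider any stage equation solved so far, including this one. By Lemma~\ref{lem:cons} and \eqref{dF}, the errors satisfy $\cE_i=0$ with $G_i=-\zeta_i$ and
\[
R_i=(\Delta_{U_i}-\Delta)e_{i+1}+(\Delta_{U_i}-\Delta_{Y_i})Y_{i+1}-\Delta'[e_i]\Phi_1 .
\]
Since $r-1>d/2$, the space $H^{r-1}$ is an algebra. Hence $X\mapsto\Delta_X$ is a smooth map from an $H^{r+1}$ neighbourhood of $\Phi_1$ into the bounded operators $H^{r+1}\to H^{r-1}$. Its first two derivatives are bounded uniformly in $n$. The maps $U_i$, $Y_i$ and $Y_{i+1}$ lie within $C\tau$ of $\Phi_1$ in $H^{r+1}$, so the mean value theorem gives
\[
\nm{R_i}_{r-1}\le C\tau\big(\nm{e_i}_{r+1}+\nm{e_{i+1}}_{r+1}\big).
\]
No bound on $e_{i+1}$ was needed here, because the scheme is linear in the new stage.

It follows that $\sum_i\nm{R_i}_{r-1}^2\le C\tau\cN(e_1;t_{n-1})+C\tau^2\cD$. For small $\tau$, Lemma~\ref{lem:stab}(a) yields
\[
\cN(e^{n,j+1};t_{n,j+1})\le(1+C\tau)\cN(e^{n,1};t_{n-1})+C\tau^{2p+1}.
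\]
The same inequality holds for each earlier complete step. Iterating it gives $\cN(e^{n,j+1};t_{n,j+1})\le C\tau^{2p}$, with $C$ independent of $n$ and $j$. Hence
\[
\nm{e^{n,j+1}}_r\le C\tau^p,\qquad \nm{e^{n,j+1}}_{r+1}\le C\tau^{p-1/2}.
\]
As $p\ge2$, this proves \eqref{ind1} for the new stage when $\tau$ is small. The theorem follows from $Y^{n,s+1}=\Phi(t_n)$ and $Y_i=\Phi_1+\cO(\tau)$.
\end{proof}

\subsection{Nondegeneracy of the stages and the fully discrete error}

\begin{theorem}\label{thm:full}
Let $X_h^0=I_h\Phi(0)$. There are positive constants $\tau_*,h_*,c_*$ such that the following holds whenever $\tau\le\tau_*$, $h\le h_*$ and
\begin{equation}\label{meshcond}
h^{k-d/2}\le c_*\max\{h^4,\tau^2\}.
\end{equation}
All stages of \eqref{scheme} up to time $T$ are nondegenerate, $\omega^{n,i}=J[X^{n,i}]$, and
\begin{equation}\label{final}
\max_{n\le N}\Big(\nm{X_h^n-\Phi(t_n)}_{L^2}+\nm{P(t_n)\big(X_h^n-\Phi(t_n)\big)}_{H^1}\Big)
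\le C\Big(\tau^p+\frac{h^k}{\max\{h,\sqrt\tau\}}\Big).
\end{equation}
If $k\ge6$, or if $k\ge5$ and $d=1$, then \eqref{meshcond} holds for all small $h$. The error is then $O(\tau^p+h^{k-1})$ with no relation between $\tau$ and $h$.
\end{theorem}
\begin{proof}
We take $c_*\le1$, so that \eqref{meshcond} gives $h^k\le\ell^2$. Apply Theorem~\ref{thm:time} with $r=k+2$, and put $W_i:=\tau^{-1}(D\delta U)_i=F(U_i,U_{i+1})$. Then $U_i$ and $W_i$ are bounded in $H^{k+3}\subset C^{k+1}$. Also $\nm{W_i-\dot\Phi_1}_{L^\infty}\le C\tau$, where $\dot\Phi_1:=\partial_t\Phi(t_{n-1})$. By \eqref{fe1}, the interpolants $\hat U_i:=I_hU_i$ and $\hat W_i:=I_hW_i$ satisfy
\begin{equation}\label{close}
\nm{\hat U_i-\Phi_1}_{W^{1,\infty}}+\nm{\hat W_i-\dot\Phi_1}_{L^\infty}\le C(\tau+h^k)\le C\ell^2 .
\end{equation}

\emph{Consistency and linearization.} Define
\[
\cF(X,Y,V;\phi):=\int_\Sigma J[X]\,V\cdot\phi\zd x+B_X(Y,\phi).
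\]
This form is linear in $(Y,V)$. Its coefficients are smooth functions of $\mathrm{d}X$ near $\mathrm{d}\Phi_1$. By \eqref{timed}, $\cF(U_i,U_{i+1},W_i;\phi)=0$ for all $\phi\in H^1$. Hence \eqref{fe1} gives
\begin{equation}\label{spcons}
|\cF(\hat U_i,\hat U_{i+1},\hat W_i;\phi)|\le Ch^k\nm\phi_1 .
\end{equation}
For smooth $X$ and $Y$ we have $\cF=\int_\Sigma J[X]\,(V-F(X,Y))\cdot\phi\zd x$, and $V-F(X,Y)$ vanishes at $(\Phi_1,\Phi_1,\dot\Phi_1)$. By \eqref{dF}, the derivative of $\cF$ at this point in the direction $(e,e',v)$ is
\begin{equation}\label{dcF}
\big(v-\Delta(e'-e)-\cL e,\ \phi\big).
\end{equation}
By density this identity extends to $e,e'\in H^1$ and $v\in L^2$.

\emph{Induction.} Let $e^{n,i}:=X^{n,i}-\hat U^{n,i}\in S_h$, so that $e^{1,1}=0$ and $e^{n+1,1}=e^{n,s+1}$. We prove
\begin{equation}\label{ind2}
\nm{e^{n,i}}_{W^{1,\infty}}\le\ell^2
\end{equation}
by induction over the stages. Assume it up to stage $(n,j)$, where $j\le s$. By \eqref{close}, each of these stages lies within $C\ell^2$ of the corresponding $\Phi_1$ in $W^{1,\infty}$. For small $\ell$ it is therefore nondegenerate, and the truncation in \eqref{weight} is inactive. By Theorem~\ref{thm:area}, $X^{n,j+1}$ exists.

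With $v_i:=\tau^{-1}(D\delta e)_i$, each stage equation solved so far reads
\[
0=\cF(\hat U_i,\hat U_{i+1},\hat W_i;\phi)+\cF(X_i,e_{i+1},v_i;\phi)
+\int_0^1\partial_X\cF(\hat U_i+\lambda e_i,\hat U_{i+1},\hat W_i;\phi)\,e_i\zd\lambda
\]
for $\phi\in S_h$. Replace $X_i$ by $\Phi_1$ in the second term, and the base point by $(\Phi_1,\Phi_1,\dot\Phi_1)$ in the third. These two terms then add up to \eqref{dcF} with $(e,e',v)=(e_i,e_{i+1},v_i)$. By \eqref{close} and \eqref{ind2}, the replacements change the coefficients by at most $C\ell^2$ in $L^\infty$.

Collect the change in the term containing $v_i$ in $G_i$. Collect the other changes and the defect \eqref{spcons} in $R_i$. Then case (b) of Lemma~\ref{lem:stab} applies, with
\[
\nm{G_i}_0\le C\ell^2\nm{v_i}_0,\qquad
\nm{R_i}_{-1}\le C\ell^2\big(\nm{e_i}_1+\nm{e_{i+1}}_1\big)+Ch^k .
\]
From now on $\cN$ is taken with $r=0$. Its definition and the inverse estimate give
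\begin{equation}\label{inv}
\ell^2\nm e_1^2\le C\cN(e;t)\qquad\text{for }e\in S_h .
\end{equation}
Consequently
\[
\tau\sum_i\big(\nm{G_i}_0^2+\ell^{-2}\nm{R_i}_{-1}^2\big)\le C\ell^4\cD+C\tau\cN(e_1;t_{n-1})+C\tau h^{2k}\ell^{-2}.
\]
For small $\ell$ the first term is absorbed by the left side of \eqref{stab}. We obtain
\[
\cN(e^{n,j+1};t_{n,j+1})\le(1+C\tau)\cN(e^{n,1};t_{n-1})+C\tau h^{2k}\ell^{-2},
\]
and likewise for each earlier complete step. Iteration gives
\begin{equation}\label{sperr}
\cN(e^{n,j+1};t_{n,j+1})\le Ch^{2k}\ell^{-2},
\end{equation}
where $C$ is independent of $n$, $j$ and $c_*$. By \eqref{fe1}, \eqref{inv} and \eqref{meshcond},
\[
\nm{e^{n,j+1}}_{W^{1,\infty}}\le Ch^{k-d/2}\ell^{-2}\le Cc_*\ell^2 .
\]
Choosing $c_*$ small closes the induction.

Finally, $X_h^n-\Phi(t_n)=e^{n,s+1}+(I_hU^n-U^n)+(U^n-\Phi(t_n))$. The three terms are bounded by \eqref{sperr}, \eqref{fe1} and Theorem~\ref{thm:time}, which proves \eqref{final}.
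\end{proof}

\begin{remark}
Condition \eqref{meshcond} never bounds $\tau$ from above in terms of $h$. For surfaces and $2\le k\le5$ it holds once $h^{k-1}\le c_*\tau^2$. Piecewise linear elements on surfaces satisfy the area law, but are not covered by Theorem~\ref{thm:full}.
\end{remark}

\section{Concluding remarks}

Linearity and unconditional area dissipation impose no order barrier for the mean curvature flow of curves and surfaces. For every $p$, a fixed number of linear systems of Dziuk's type, coupled by a constant differentiation matrix, gives both the area law and convergence of order $p$ in time.

The results have limits. The second-order method \eqref{second} needs three solves per step, but the construction in Theorem~\ref{thm:exist} uses many stages. It settles existence rather than efficiency, and we report no numerical experiments. The spatial rate in \eqref{final} is below the approximation order of $S_h$. Like Dziuk's scheme, the methods do not redistribute mesh points. Finding short tableaux of orders three and four, and treating artificial tangential velocities and surface diffusion, are left open.

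\end{document}
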